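\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Afr}{\mathfrak A}
\newcommand{\Cpx}{\mathbf C}
\newcommand{\Lo}{\Lambda^{\circ}}
\newcommand{\lspan}{\operatorname{span}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}[theorem]
\renewcommand{\theclaim}{\thetheorem\alph{claim}}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}

\title{A short proof of Dykema's theorem on purely infinite free products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{46L05, 46L35}

\begin{document}

\begin{abstract}
Dykema's criterion for a reduced free product with respect to faithful states to be simple and purely infinite is proved by a direct norm estimate, under slightly weaker hypotheses.
\end{abstract}

\maketitle

\section*{Introduction.}

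Let $A$ and $B$ be unital C$^*$-algebras with faithful states $\phi_A$ and $\phi_B$, and let
\begin{equation}\label{fp}
(\Afr,\phi)=(A,\phi_A)*(B,\phi_B)
\end{equation}
be the reduced free product of Voiculescu \cite{Vo} and Avitzour \cite{Av}. Building on work of Powers \cite{Po}, Avitzour proved that $\Afr$ is simple when the two factors contain suitable unitaries of state zero.

A simple C$^*$-algebra is \emph{purely infinite} if each of its nonzero hereditary C$^*$-subalgebras contains an infinite projection. Dykema and R\o rdam \cite{DR1} obtained purely infinite free products from nonfaithful states. The first examples with faithful states came from a theorem of Dykema \cite[Theorem 3.1]{D3}, which is Corollary~\ref{dykema} below. His proof presents a corner of $\Afr$ as a quotient of a crossed product by an endomorphism. To apply a criterion from \cite{DR1}, it filters the coefficient algebra, proves freeness with amalgamation and simplicity for the pieces, uses a comparison theorem from \cite{DR2}, and checks an outerness condition. The last step was corrected in \cite{ADR}, and Ara \cite{Ara} extended the same argument to certain amalgamated free products.

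More recently, many free products have been shown to be purely infinite by way of Robert's notion of selflessness \cite{Ro}; see \cite{HKR,FKOP,GKPT,KP}. The criteria in \cite{FKOP} and \cite[Corollary E]{KP} ask for unitaries of state zero in the centralizers of one or both factors. Dykema's theorem also covers free products of two copies of $M_2(\Cpx)$ in which neither factor has such a unitary.

In this paper we prove the whole theorem directly, without crossed products, comparison theory, ultrapowers or any earlier simplicity result. The hypotheses provide a full projection $q$, and in $q\Afr q$ a Haar unitary $u$ and a proper isometry $w$. We show that, for every $x\in\Afr$,
\begin{equation}\label{limit}
\lim_{k\to\infty}\ \limsup_{m\to\infty}\
\Bigl\|(u^kw^m)^*\,x\,(u^kw^m)-\frac{\phi(qxq)}{\phi(q)}\,q\Bigr\|=0 .
\end{equation}
Simplicity and pure infiniteness follow together. The only results on free products and states that we quote for this are the two facts in \ref{facts}.

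Several of the ingredients are borrowed. The isometry $w$ is, up to conjugation, the one in \cite{D3}. Conjugation by high powers of a Haar unitary is used as in \cite[Lemma 3.1]{D2}, and a related condition is the hypothesis of \cite[Theorem D]{KP}. The splitting of the Hilbert space according to first letters goes back to \cite{Po,Av}, and compressing by isometries to prove pure infiniteness goes back to Cuntz \cite{Cu}. What shortens the proof is the observation that $w^*$ leaves one half of this splitting invariant and is a strict contraction there (Claim~\ref{contract}).

\section{Notation.}

\begin{para}
For a C$^*$-algebra $D$ with a state $\phi$, we write $D^\circ=\ker\phi$. The \emph{centralizer} of $\phi$ is the set of $d\in D$ such that $\phi(dx)=\phi(xd)$ for all $x\in D$. The vector of the GNS space $L^2(D,\phi)$ corresponding to $x\in D$ is $\hat x$. On a nonzero corner we use the normalized restriction of the state.
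\end{para}

\begin{para}
As in \cite{D3}, $\Lo(S,T)$ is the set of products $x_1\cdots x_n$, $n\ge1$, whose letters $x_j$ come alternately from $S$ and $T$, starting with either. In \eqref{fp}, freeness means that $\phi$ vanishes on $\Lo(A^\circ,B^\circ)$. Splitting off the scalar parts of $a$ and $a'$, we get
\begin{equation}\label{free}
\phi(a\omega a')=0
\end{equation}
whenever $a,a'\in A$ and $\omega\in\Lo(A^\circ,B^\circ)$ begins and ends in $B^\circ$.
\end{para}

\begin{para}\label{facts}
A \emph{Haar unitary} is a unitary $u$ with $\phi(u^k)=0$ for all $k\ge1$. Following \cite[Definition 2.1]{D2}, a state is \emph{diffuse} on an abelian C$^*$-subalgebra if this subalgebra contains the unit and the state is given there by a measure without atoms. We use two standard facts.
\begin{enumerate}
\item[(F1)] If $\phi_A$ and $\phi_B$ are faithful, then so is the state $\phi$ in \eqref{fp} \cite{D1}.
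\item[(F2)] An abelian C$^*$-algebra on which a state is diffuse contains a Haar unitary \cite[Proposition 4.1(i)]{DHR}.
\end{enumerate}
\end{para}

\section{Words over a subalgebra.}

The lemma of this section is the part we need of the familiar identification $A*B=A*_D(D*B)$. We include its proof.

In the setting of \eqref{fp}, let $D\subseteq A$ be a unital C$^*$-subalgebra and let $E:A\to D$ be a conditional expectation preserving $\phi_A$. Let $R$ be the set of elements of $\Lo(D^\circ,B^\circ)$ that begin and end in $B^\circ$, and put
\[
C=C^*(D\cup B),\qquad X=\ker E,\qquad Y=\overline{\lspan}\,(DRD).
\]
Both $X$ and $Y$ are self-adjoint $D$-bimodules. From now on a \emph{word} is an element of $\Lo(X,Y)$. Multiplying a word on either side by an element of $D$ gives a word with the same pattern of letters.

\begin{lemma}\label{words}
\begin{enumerate}
\item[(i)] $\phi$ vanishes on every word.
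\item[(ii)] $A=D+X$ and $C=D+Y$.
\item[(iii)] $D$ and the words span a dense subspace of $\Afr$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $X\subseteq A^\circ$, so consider a word with at least one letter from $Y$. By linearity and continuity we may take all such letters in $DRD$. Since $DXD\subseteq A^\circ$, the word then has the form $a\omega a'$ of \eqref{free}.

(ii) The first equality is clear. The space $D+Y\subseteq C$ contains the $*$-algebra generated by $D\cup B$, so we need only see that it is closed. Let $d\in D$ and $c\in Y$. As $\phi(DcD)=0$, the compression of $d+c$ to $L^2(D,\phi)$ is left multiplication by $d$. Hence $\|d\|\le\|d+c\|$, and closedness follows.

(iii) The span contains $1$, and by (ii) it is stable under left multiplication by $A$ and by $C$.
\end{proof}

\section{Purely infinite free products.}

\begin{theorem}\label{main}
Let $\Afr$ be the reduced free product \eqref{fp}, with $\phi_A$ and $\phi_B$ faithful. Let $v\in A$ be a partial isometry such that $p=v^*v$ and $q=vv^*$ are orthogonal and lie in the centralizer of $\phi_A$. Put
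\begin{equation}\label{DC}
D=\Cpx p+\Cpx q+(1-p-q)A(1-p-q),\qquad C=C^*(D\cup B).
\end{equation}
Assume that
\begin{enumerate}
\item[(a)] there is $y\in C$ with $yy^*=q$, $y^*y\le p$ and $y^*y\ne p$;
\item[(b)] the centralizer of $\phi|_{qCq}$ contains a Haar unitary $u$ of $qCq$;
\item[(c)] $p+q$ is full in $\Afr$.
\end{enumerate}
Then $\Afr$ is simple and purely infinite.
\end{theorem}

\begin{proof}
Write $r=1-p-q$. Since $p$, $q$ and $r$ lie in the centralizer of $\phi_A$, the conditional expectation
\[
E(a)=\frac{\phi(pap)}{\phi(p)}\,p+\frac{\phi(qaq)}{\phi(q)}\,q+rar
\]
of $A$ onto $D$ preserves $\phi_A$. So Lemma~\ref{words} applies. We have $v=qvp$, $y=qyp$ and $qDp=0$, whence
\[
v\in X,\qquad y\in Y .
\]
For $e\in\{p,q\}$ we have $eD=De=\Cpx e$. Since $C=D+Y$ and $\phi(Y)=0$, this gives
\begin{equation}\label{center}
c-\frac{\phi(c)}{\phi(e)}\,e\in Y\qquad\text{for all }c\in eC\cup Ce .
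\end{equation}
In particular $y^*y=\mu p+g$, where $g\in Y$ and $\mu=\phi(y^*y)/\phi(p)$. By (a) and (F1), $\mu<1$. The element $w=vy^*$ of $q\Afr q$ satisfies
\begin{equation}\label{w}
w^*w=q,\qquad ww^*=\mu q+vgv^* .
\end{equation}
As $vgv^*$ is a word, $\phi(ww^*)=\mu\phi(q)<\phi(q)$. Thus $q$ is an infinite projection. It is also full, by (c), because $p=v^*qv$.

Let $W$ be the linear span of the words that begin and end in $Y$; note that $Y\subseteq W$. Let $\psi$ be the state $\psi(x)=\phi(qxq)/\phi(q)$ on $\Afr$.

\begin{claim}\label{rotate}
For every $x\in\Afr$, the distance from $(u^*)^kxu^k-\psi(x)q$ to $W$ tends to $0$ as $k\to\infty$.
\end{claim}

\begin{proof}
The elements $x$ with this property form a closed subspace. By Lemma~\ref{words}(iii), it is enough to treat elements of $C$ and words having a letter from $X$.

If $x\in C$, then $(u^*)^kxu^k$ lies in $qCq$, and by (b) the value of $\phi$ on it is $\phi(qxq)$. So $(u^*)^kxu^k-\psi(x)q\in Y$ by \eqref{center}.

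If $x$ is a word having a letter from $X$, then $qxq$ is a word, so $\psi(x)=0$. Write $x=c_1x'c_2$, where $c_1,c_2\in Y\cup\{1\}$ and $x'$ is a word beginning and ending in $X$. By \eqref{center},
\[
(u^*)^kc_1=\alpha_kq+g_k,\qquad c_2u^k=\beta_kq+h_k,
\]
with $g_k,h_k\in Y$, $\alpha_k=\phi((u^*)^kc_1)/\phi(q)$ and $\beta_k=\phi(c_2u^k)/\phi(q)$. The powers of $u$ are orthogonal vectors of equal norm in $L^2(\Afr,\phi)$, so $\alpha_k,\beta_k\to0$ by Bessel's inequality. Hence $\|(u^*)^kxu^k-g_kx'h_k\|\to0$, and $g_kx'h_k\in W$.
\end{proof}

\begin{claim}\label{contract}
If $z\in W$ and $m\ge1$, then $\|(w^*)^mzw^m\|\le2\mu^{m/2}\|z\|$.
\end{claim}

\begin{proof}
Let $K$ be the span of the words beginning in $X$. Let $L$ be the span of $D$ and the words beginning in $Y$. By Lemma~\ref{words}, $\hat K$ and $\hat L$ are orthogonal and their sum is dense in $L^2(\Afr,\phi)$, on which $\Afr$ acts faithfully. Let $P$ be the projection onto the closure of $\hat L$. Since $zK\subseteq L$, we have
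\begin{equation}\label{split}
z=zP+Pz(1-P).
\end{equation}

Let $x\in L$. Then $v^*x\in K$. Therefore $w^*x=yv^*x$ is again in $L$, and $(v^*x)^*g(v^*x)$ is a linear combination of words. By \eqref{w} and Lemma~\ref{words}(i),
\[
\|w^*\hat x\|^2=\phi(x^*ww^*x)=\mu\,\phi(x^*qx)\le\mu\|\hat x\|^2 .
\]
Iterating gives $\|Pw^m\|=\|(w^*)^mP\|\le\mu^{m/2}$. Now multiply \eqref{split} by $(w^*)^m$ on the left and by $w^m$ on the right. Each of the two terms has norm at most $\mu^{m/2}\|z\|$.
\end{proof}

Since $(w^*)^mqw^m=q$, the two claims together prove \eqref{limit}.

Now let $a$ be a nonzero positive element of $\Afr$. As $q$ is full, there is $t\in\Afr$ with $a^{1/2}tq\ne0$. By (F1) we may scale $t$ so that $\psi(t^*at)=1$. Applying \eqref{limit} to $x=t^*at$, we find $k$ and $m$ such that $s=tu^kw^m$ satisfies $\|s^*as-q\|<1$. Then $s^*as$ is invertible in $q\Afr q$, and $f=a^{1/2}s(s^*as)^{-1/2}$ satisfies
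\[
f^*f=q,\qquad ff^*\in\overline{a\Afr a}.
\]
So every nonzero hereditary C$^*$-subalgebra of $\Afr$, and in particular every nonzero closed ideal, contains a projection equivalent to $q$. Because $q$ is full, $\Afr$ is simple. Because $q$ is infinite, $\Afr$ is purely infinite.
\end{proof}

Dykema's theorem is a special case. Our $D$ and $C$ are called $A_{00}$ and $\Afr_{00}$ in \cite{D3}.

\begin{corollary}[{\cite[Theorem 3.1]{D3}}]\label{dykema}
Let $\Afr$ be the reduced free product \eqref{fp}, with $\phi_A$ and $\phi_B$ faithful. Let $v\in A$ be a partial isometry with $p=v^*v$ orthogonal to $q=vv^*$, and let $0<\lambda<1$ be such that $\phi_A(vx)=\lambda\phi_A(xv)$ for all $x\in A$. Define $C$ by \eqref{DC}. Assume that
\begin{enumerate}
\item[(a$'$)] $q$ is equivalent to a subprojection of $p$ in the centralizer of $\phi|_C$;
\item[(b$'$)] $\phi$ is diffuse on some abelian subalgebra of the centralizer of $\phi|_{qCq}$;
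\item[(c)] $p+q$ is full in $\Afr$.
\end{enumerate}
Then $\Afr$ is simple and purely infinite.
\end{corollary}

\begin{proof}
Taking adjoints gives $\phi(xv^*)=\lambda\phi(v^*x)$ for $x\in A$. Hence
\[
\phi(px)=\lambda^{-1}\phi(vxv^*)=\phi(xp),\qquad \phi(qx)=\lambda\phi(v^*xv)=\phi(xq),
\]
so $p$ and $q$ lie in the centralizer of $\phi_A$. The partial isometry $y$ given by (a$'$) has $\phi(y^*y)=\phi(q)=\lambda\phi(p)<\phi(p)$, which gives (a). Finally, (b) follows from (b$'$) and (F2).
\end{proof}

We finish with an example that uses the fact that $y$ in Theorem~\ref{main} need not lie in a centralizer. For $0<\lambda\le1$, let $\psi_\lambda$ be the state on $M_2(\Cpx)$ with density matrix $(1+\lambda)^{-1}\operatorname{diag}(1,\lambda)$. The case $\lambda<\nu$ below is treated in \cite{D3}; the case $\lambda=\nu$ is not among the examples there.

\begin{example}
If $0<\lambda\le\nu\le1$ and $\lambda<1$, then
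$(M_2(\Cpx),\psi_\lambda)*(M_2(\Cpx),\psi_\nu)$ is simple and purely infinite.
\end{example}

\begin{proof}
Take $v=e_{21}$ in the first factor, so that $p=e_{11}$, $q=e_{22}$ and (c) holds. Let $p',q'$ be the corresponding projections in the second factor. By \eqref{free}, and its counterpart with $A$ and $B$ exchanged, $N=C^*(1,p,p')\subseteq C$ lies in the centralizer of $\phi$.

We have $\phi(p)\ge\phi(p')\ge\frac12$ and $\phi(p)>\frac12$. In this situation \cite[Proposition 2.7]{D2} describes $N$ as follows. It is the direct sum of one or two copies of $\Cpx$, on which $p=1$, and of the continuous $M_2(\Cpx)$-valued functions on a compact interval $I\subseteq[0,1)$ (diagonal at $0$ if $0\in I$). On the last summand $\phi$ is given by a measure without atoms, and
\[
p(t)=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
p'(t)=\begin{pmatrix}t&\sqrt{t(1-t)}\\ \sqrt{t(1-t)}&1-t\end{pmatrix}.
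\]
Thus $\phi$ is diffuse on $qNq\cong C(I)$, and (b) follows from (F2). Also $qp'q$ is invertible in $qNq$, and $q'pq'$ is invertible in $q'Nq'$. So, in $N$, $q$ is equivalent to a subprojection of $p'$, and $q'$ to a subprojection of $p$. The first of these subprojections is proper, since $\phi(q)<\phi(p')$. As $p'$ and $q'$ are equivalent in the second factor, (a) holds.
\end{proof}

\end{document}
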